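\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Gbar}{\overline{\mathcal G}}
\newcommand{\Sbar}{\overline{\mathcal S}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Normal Hilbert coefficients and depth]
{An elementary approach to bounds on the normal Hilbert coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an $\m$-primary ideal of an analytically unramified Cohen-Macaulay local ring $R$ of
dimension $d>0$ with infinite residue field. Corso, Polini and Rossi proved that the associated graded
ring of the normal filtration of $I$ has depth at least $d-1$ whenever
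$\ol{e}_1\le e_0-\lambda(R/\ol{I})+1$. We give a short, self-contained proof, based on a length count
and on cancelling a common factor in a polynomial ring. The same construction shortens the proofs of
their Cohen-Macaulayness criteria in the case $\ol{e}_3=0$.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert coefficients of an $\m$-primary ideal $I$ in a Cohen-Macaulay local ring $(R,\m)$ of
dimension $d>0$ are defined by the large powers of $I$ alone. Nevertheless, when they are close to their
extreme values they often control the depth of the associated graded ring
${\mathcal G}(I)=\bigoplus_{n\ge0}I^n/I^{n+1}$. This theme goes back to Sally, and \cite{RV} is a
systematic account of it.

\medskip

We are concerned with the normal filtration $\{\ol{I^n}\}$, formed by the integral closures of the
powers of $I$, and with its associated graded ring
\[
\Gbar=\bigoplus_{n\ge0}\ol{I^n}/\ol{I^{n+1}}.
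\]
Suppose that $R$ is analytically unramified and has infinite residue field, and let $J$ be a minimal
reduction of $I$. By a theorem of Rees \cite{Rees}, $\Gbar$ is a finite ${\mathcal G}(J)$-module.
Writing $\lambda$ for length, one therefore has, for $n\gg0$,
\[
\lambda(R/\ol{I^{n+1}})=e_0\binom{n+d}{d}-\ol{e}_1\binom{n+d-1}{d-1}+\cdots+(-1)^d\,\ol{e}_d,
\]
where $e_0=\lambda(R/J)$ and the $\ol{e}_i$ are the normal Hilbert coefficients of $I$. Huneke \cite{H}
and Itoh \cite{I} showed that $\ol{e}_1\ge e_0-\lambda(R/\ol{I})$, and that equality makes $\Gbar$
Cohen-Macaulay. Corso, Polini and Rossi \cite[Theorem 2.5]{CPR} settled the next case:
\[
\ol{e}_1\le e_0-\lambda(R/\ol{I})+1\quad\Longrightarrow\quad\depth\Gbar\ge d-1 .
\]

\medskip

Their proof uses the normal version $\Sbar$ of the Sally module of Vasconcelos \cite{V}. They
determine its associated primes and, from Serre's property $S_2$ of the normalized Rees algebra, deduce
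that it is reflexive of rank one over a polynomial ring, hence free. They then pass from $\Sbar$ to
$\Gbar$ through an auxiliary filtration and an auxiliary module taken from \cite{RV}. The $S_2$
property is the delicate point. Phuong \cite{Ph}, who extended the theorem beyond Cohen-Macaulay rings,
includes a proof of it due to Goto, which applies after completion and compares heights of primes in
the full normalization. The generalization of Masuti, Ozeki and Rossi \cite[Theorem 3.1]{MOR} relies in
turn on that result.

\medskip

The paper is organized as follows. In Section 2 we prove the theorem above (Theorem~\ref{main}). The
idea of showing that $\Sbar$ is free by means of unique factorization is that of \cite{CPR}. What
changes is that we view $\Sbar$ as the kernel of
\[
\bigoplus_{n\ge0}R/J^n\ol{I}\longrightarrow\bigoplus_{n\ge0}R/\ol{I^{n+1}} .
\]
The source is built out of copies of a polynomial ring, and in the target one may cancel any form with
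a unit coefficient. Each fact takes a few lines. Together they show that a nonzero element of $\Sbar$
of least degree generates $\Sbar$, and the same map then gives the depth of $\Gbar$. The argument needs
no Serre conditions, reflexive modules, associated primes, completion or induction on $d$. Apart from
the theorem of Rees, it uses only textbook facts about regular sequences and local cohomology.

\medskip

In Section 3 we turn to the case $\ol{I}=\m$ and $\ol{e}_3=0$. Here \cite[Theorems 3.3 and
3.6(a)]{CPR} show that $\Gbar$ is Cohen-Macaulay if the type $t(R)$ is at most
$\lambda(\ol{I^2}/J\ol{I})+1$, or at most $2$. Theorem~\ref{type} gives both statements by a single
argument.

\section{The Sally module as a kernel and the first normal Hilbert coefficient}

Throughout, $(R,\m)$ is an analytically unramified Cohen-Macaulay local ring of dimension $d>0$ with
infinite residue field $k$, $I$ is an $\m$-primary ideal, and $J=(x_1,\ldots,x_d)$ is a minimal
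reduction of $I$. Thus $\ol{I^n}=\ol{J^n}$ for all $n$. We set $J^n=R$ for $n\le0$.

\begin{discussion}
Let $A=R[T_1,\ldots,T_d]$ and $B=A/\m A=k[T_1,\ldots,T_d]$. Call a form in $A$ \emph{primitive} if its
image in $B$ is nonzero. Write $H^i$ for local cohomology with support in $(T_1,\ldots,T_d)$. Letting
$T_i$ act as multiplication by $x_i$, we obtain graded $A$-modules
\[
C=\bigoplus_{n\ge0}R/J^n\ol{I},\qquad L=\bigoplus_{n\ge0}R/\ol{I^{n+1}},\qquad
\Sbar=\bigoplus_{n\ge1}\ol{I^{n+1}}/J^n\ol{I}.
\]
The first two are not finitely generated, and the third is the Sally module of \cite{CPR}. The natural
maps give exact sequences
\begin{gather}
0\to\Sbar\longrightarrow C\longrightarrow L\to0,\label{seq1}\\
0\to\Gbar\longrightarrow L\longrightarrow L(-1)\to0.\label{seq2}
\end{gather}
The use of $L$ and of \eqref{seq2} to study depth is due to Puthenpurakal \cite{Pu1,Pu2}.

Since $x_1,\ldots,x_d$ is a regular sequence, ${\mathcal G}(J)\cong(R/J)[T_1,\ldots,T_d]$. Computing
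$\lambda(C_n)$ as $\lambda(R/J^{n+1})-\lambda(J^n\ol{I}/J^{n+1})$, we get from \eqref{seq1} the
familiar formula
\begin{equation}\label{count}
\lambda(R/\ol{I^{n+1}})=e_0\binom{n+d}{d}-\bigl(e_0-\lambda(R/\ol{I})\bigr)\binom{n+d-1}{d-1}
-\lambda(\Sbar_n).
\end{equation}
As $\lambda(B_n)=\binom{n+d-1}{d-1}$, it follows that
\begin{equation}\label{limit}
\lim_{n\to\infty}\lambda(\Sbar_n)/\lambda(B_n)=\ol{e}_1-e_0+\lambda(R/\ol{I}).
\end{equation}
\end{discussion}

We first check that $C$ inherits three properties of the polynomial ring $B$.

\begin{proposition}\label{propC}
The module $C$ has the following properties:
\begin{itemize}
\item[$(a)$] primitive forms are nonzerodivisors on $C$;
\item[$(b)$] $H^i(C)=0$ for $i<d$;
\item[$(c)$] if $f,g$ are primitive forms with coprime images in $B$, and $a,b\in C$ satisfy $fb=ga$,
then $a\in fC$.
\end{itemize}
\end{proposition}

\begin{proof}
The submodules $\bigoplus_{n\ge0}J^{n-s}/J^n\ol{I}$, for $s=0,1,2,\ldots$, increase to $C$. The first
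is $(R/\ol{I})[T_1,\ldots,T_d]$, and the successive quotients are shifts of $(R/J)[T_1,\ldots,T_d]$.
Refining by composition series of $R/\ol{I}$ and $R/J$, we write $C$ as the union of a chain
$0=C^0\subset C^1\subset\cdots$ in which every $C^j/C^{j-1}$ is a shift of $B$. Now $(a)$ and $(b)$
hold for $B$, and they are preserved by extensions and increasing unions.

For $(c)$, let $a,b\in C^j$ and use induction on $j$, the case $j=0$ being trivial. Unique
factorization in $C^j/C^{j-1}\cong B$ gives $w\in C^j$ such that $a-fw$ and $b-gw$ lie in $C^{j-1}$.
Since $f(b-gw)=g(a-fw)$, induction gives $a-fw\in fC$.
\end{proof}

The next statement is the only property of integral closure that we need. It is well known in substance
(compare \cite[Lemma 4]{It}).

\begin{proposition}\label{propL}
Primitive forms are nonzerodivisors on $L$.
\end{proposition}

\begin{proof}
Recall that, for $b\in R$ and $n\ge1$,
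\[
b\in\ol{J^n}\iff\text{there is $c\ge0$ with $b^i\in J^{ni-c}$ for all $i\ge1$.}
\]
Indeed, the left side says that $R[Jt,bt^n]$ is a finite $R[Jt]$-module, which gives the right side.
Conversely, the right side implies that the nonzerodivisor $x_1^c$ multiplies $R[Jt,bt^n]$ into the
Noetherian ring $R[Jt]$.

Let $f$ be primitive of degree $p$ and put $y=f(x_1,\ldots,x_d)$. Since ${\mathcal G}(J)$ is filtered
by copies of $B$, the form $f$ is a nonzerodivisor on it. Hence $J^{m+p}:y=J^m$ for all
$m\in{\mathbb Z}$. If $yb\in\ol{J^{n+p}}$, then $y^ib^i\in J^{(n+p)i-c}$ for some $c$ and all $i$.
Cancelling $y^i$ gives $b^i\in J^{ni-c}$, so $b\in\ol{J^n}$.
\end{proof}

These two propositions determine the Sally module.

\begin{proposition}\label{propS}
If $\ol{e}_1\le e_0-\lambda(R/\ol{I})+1$, then $\Sbar=0$ or $\Sbar\cong B(-r)$ for some $r\ge1$.
\end{proposition}

\begin{proof}
Call a graded $A$-module $M$ \emph{negligible} if $\lambda(M_n)/\lambda(B_n)\to0$. Every homogeneous
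element of a negligible module is killed by a primitive form. Otherwise its annihilator would lie in
$\m A$, and the submodule it generates would map onto a shift of $B$.

Let $a\in\Sbar$ be nonzero and homogeneous, of degree $r$. By Proposition~\ref{propC}$(a)$ its
annihilator lies in $\m A$, so $Aa/\m Aa\cong B(-r)$. This subquotient contributes $1$ to the limit
\eqref{limit}, which is at most $1$. Hence
\[
\m Aa\quad\text{and}\quad\Sbar/Aa\quad\text{are negligible.}
\]
By Proposition~\ref{propC}$(a)$ again, $\m a=0$. As $a$ was arbitrary, $\Sbar$ is a $B$-module, and
nonzero forms of $B$ are nonzerodivisors on it.

Now choose $a$ with $r$ minimal, and let $b\in\Sbar$ be nonzero and homogeneous. Since $\Sbar/Aa$ is
negligible, $fb=ga$ for some forms $f,g$ with $f$ primitive. Then $g$ is primitive too, because
$fb\ne0$. Cancelling their greatest common divisor in $B$, we may assume that $f$ and $g$ have coprime
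images in $B$. By Proposition~\ref{propC}$(c)$, $a=fw$ for some $w\in C$, which we may take homogeneous
of degree $r-\deg f$. The image of $w$ in $L$ is killed by $f$, so $w\in\Sbar$ by
Proposition~\ref{propL}. The minimality of $r$ forces $\deg f=0$. Thus $f$ is a unit and $b\in Aa$.
Therefore $\Sbar=Aa\cong B(-r)$.
\end{proof}

We can now prove \cite[Theorem 2.5]{CPR}.

\begin{theorem}[Corso, Polini, Rossi]\label{main}
Let $(R,\m)$ be an analytically unramified Cohen-Macaulay local ring of dimension $d>0$ with infinite
residue field, and let $I$ be an $\m$-primary ideal. If $\ol{e}_1\le e_0-\lambda(R/\ol{I})+1$, then
$\depth\Gbar\ge d-1$.
\end{theorem}

\begin{proof}
By Propositions~\ref{propC}$(b)$ and \ref{propS}, $H^i(C)=H^i(\Sbar)=0$ for $i<d$. Hence \eqref{seq1}
gives $H^i(L)=0$ for $i<d-1$, and then \eqref{seq2} gives $H^i(\Gbar)=0$ for $i<d-1$. This is the
assertion, because $\Gbar$ is Noetherian and the radical of $(T_1,\ldots,T_d)\Gbar$ is its homogeneous
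maximal ideal.
\end{proof}

\begin{remark}
If $\ol{e}_1=e_0-\lambda(R/\ol{I})$, then \eqref{limit} rules out $\Sbar\cong B(-r)$. So $\Sbar=0$ and
$L=C$, and \eqref{seq2} shows that $\Gbar$ is Cohen-Macaulay. This recovers the extremal case of Huneke
and Itoh.
\end{remark}

\section{On the Cohen-Macaulay property when $\ol{e}_3=0$}

Itoh \cite[Theorem 3(2)]{I} proved that $\ol{e}_3=0$ makes $\Gbar$ Cohen-Macaulay when $R$ is
Gorenstein and $\ol{I}=\m$. In \cite{CPR} the Gorenstein hypothesis is relaxed to a bound on the type.
Kummini and Masuti \cite[Corollary 1.2]{KM} improved that bound by one in dimension three, using
Boij-S\"oderberg theory, and we prove the result with their bound. A preprint of Puthenpurakal
\cite{Pu2} asserts the Cohen-Macaulay property with no condition on $\ol{I}$ or on the type. Its
argument is much longer, and we do not use it.

We quote two results, both of which are also used in \cite{CPR}.
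\begin{itemize}
\item Itoh's containment \cite[Theorem 3(1)]{I}: if $d\ge3$ and $\ol{e}_3=0$, then
$\ol{I^{n+2}}\subset J^n$ for all $n\ge0$.
\item The Valabrega-Valla criterion \cite[Theorem 1.1]{RV}: if $J\cap\ol{I^{n+1}}=J\ol{I^n}$ for all
$n\ge1$, then $\Gbar$ is Cohen-Macaulay.
\end{itemize}
Part $(a)$ of the next proposition is a special case of the intersection theorem of Huneke and Itoh
\cite{H,It}.

\begin{proposition}\label{propB}
Assume that $\ol{I}=\m$. Then
\begin{itemize}
\item[$(a)$] $J^n\cap\ol{I^{n+1}}=J^n\m$ for all $n\ge0$;
\item[$(b)$] primitive forms are nonzerodivisors on $\bigoplus_{n\ge0}R/(J^n+\ol{I^{n+1}})$.
\end{itemize}
\end{proposition}

\begin{proof}
The element $1\in L_0=k$ is killed by $\m$ and, by Proposition~\ref{propL}, by no primitive form. So it
generates a copy of $B$, which is statement $(a)$. Thus $B\subset\Gbar\subset L$, the ring $\Gbar$ is
finite over $B$, and the module in $(b)$ is $L/B$.

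Suppose that $u\in L$ and $fu=g\in B$, with $f$ primitive. The image of $u$ in $L/\Gbar=L(-1)$ is
killed by $f$, so $u\in\Gbar$. Hence $u$ is integral over $B$. Since $f$ is a nonzerodivisor on
$\Gbar$, we may identify $u$ with the fraction $g/f\in B_f\subset\Gbar_f$. As $B$ is integrally closed,
$u\in B$.
\end{proof}

The following refines the length estimate of \cite[Proposition 3.1]{CPR}, and starts from the same
inclusion.

\begin{proposition}\label{propW}
Assume that $d\ge3$, $\ol{I}=\m$ and $\ol{e}_3=0$. Then $\Sbar$ is a graded submodule of a module
$W\cong B(-1)^{t(R)}$ such that $W/\Sbar$ is torsion free over $B$.
\end{proposition}

\begin{proof}
Put $W=\bigoplus_{n\ge1}(J^n:\m)/J^n$. Since $J^n:\m\subset J^n:x_1=J^{n-1}$, this is the annihilator
of $\m$ in ${\mathcal G}(J)(-1)=(R/J)[T_1,\ldots,T_d](-1)$. The socle of $R/J$ has dimension $t(R)$, so
$W\cong B(-1)^{t(R)}$. Itoh's containment gives $\m\ol{I^{n+1}}\subset\ol{I^{n+2}}\subset J^n$, and
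hence a natural map $\Sbar\to W$. It is injective by Proposition~\ref{propB}$(a)$. Its cokernel is a
graded submodule of the module in Proposition~\ref{propB}$(b)$, so it is torsion free.
\end{proof}

\begin{theorem}\label{type}
Assume that $d\ge3$, $\ol{I}=\m$, $\ol{e}_3=0$ and $\lambda(\ol{I^2}/J\ol{I})\ge t(R)-2$. Then
$\ol{I^{n+1}}=J^{n-1}\ol{I^2}$ for all $n\ge1$, and $\Gbar$ is Cohen-Macaulay.
\end{theorem}

\begin{proof}
Let $\ell=\lambda(\ol{I^2}/J\ol{I})=\dim_k\Sbar_1$. Extending a basis of $\Sbar_1$ to one of $W_1$, we
write $W=B\Sbar_1\oplus W'$, where $B\Sbar_1\cong B(-1)^\ell$ and $W'\cong B(-1)^{t(R)-\ell}$. Then
$\Sbar=B\Sbar_1\oplus S'$ with $S'=\Sbar\cap W'$. Moreover $S'_1=0$, and $W'/S'\cong W/\Sbar$ is
torsion free.

Suppose that $S'\ne0$. As $S'_1=0$, the torsion free module $W'/S'$ is nonzero. So
$0<\rank S'<\rank W'\le2$, that is, $S'$ is a rank one submodule of $B(-1)^2$. Divide a nonzero
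homogeneous element of $S'$ by the greatest common divisor of its two coordinates. The resulting vector
still lies in $S'$, because $W'/S'$ is torsion free. It generates $S'$, because its coordinates are
coprime and every element of $S'$ is proportional to it. Hence $S'\cong B(-r)$ with $r\ge2$, and
$\lambda(\Sbar_n)=\ell\,\lambda(B_{n-1})+\lambda(B_{n-r})$. For each $s\ge0$ and $n\gg0$ we have
\[
\lambda(B_{n-s})=\sum_{i=0}^{d-1}(-1)^i\binom{s}{i}\binom{n+d-1-i}{d-1-i}.
\]
Substituting in \eqref{count} gives $\ol{e}_3=\binom r2>0$, a contradiction.

Thus $\Sbar=B\Sbar_1$, which says that $\ol{I^{n+1}}=J^{n-1}\ol{I^2}$ for $n\ge1$. In particular
$\ol{I^{n+1}}=J\ol{I^n}$ for $n\ge2$. Since $J\cap\ol{I^2}=J\ol{I}$ by Proposition~\ref{propB}$(a)$,
the Valabrega-Valla criterion applies.
\end{proof}

\begin{remark}
Theorem~\ref{type} contains \cite[Theorem 3.3]{CPR}, where $\lambda(\ol{I^2}/J\ol{I})\ge t(R)-1$, and
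\cite[Theorem 3.6(a)]{CPR}, where $t(R)\le2$. Part (b) of the latter theorem is an application to the
$\m$-adic filtration, and we have nothing to add to its deduction in \cite{CPR}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CPR} A. Corso, C. Polini and M.E. Rossi, Bounds on the normal Hilbert coefficients,
Proc. Amer. Math. Soc. {\bf 144} (2016), 1919--1930; arXiv:1410.4233.

\bibitem{H} C. Huneke, Hilbert functions and symbolic powers, Michigan Math. J. {\bf 34} (1987),
293--318.

\bibitem{It} S. Itoh, Integral closures of ideals generated by regular sequences, J. Algebra
{\bf 117} (1988), 390--401.

\bibitem{I} S. Itoh, Coefficients of normal Hilbert polynomials, J. Algebra {\bf 150} (1992), 101--117.

\bibitem{KM} M. Kummini and S.K. Masuti, On conjectures of Itoh and of Lipman on the cohomology of
normalized blow-ups, arXiv:1507.03343.

\bibitem{MOR} S.K. Masuti, K. Ozeki and M.E. Rossi, A filtration of the Sally module and the first
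normal Hilbert coefficient, arXiv:1711.06868.

\bibitem{Ph} T.T. Phuong, Normal Sally modules of rank one, arXiv:1506.05210.

\bibitem{Pu1} T.J. Puthenpurakal, Ratliff-Rush filtration, regularity and depth of higher associated
graded modules I, J. Pure Appl. Algebra {\bf 208} (2007), 159--176.

\bibitem{Pu2} T.J. Puthenpurakal, A solution to Itoh's conjecture for integral closure filtration,
arXiv:2404.07638.

\bibitem{Rees} D. Rees, A note on analytically unramified local rings, J. London Math. Soc. {\bf 36}
(1961), 24--28.

\bibitem{RV} M.E. Rossi and G. Valla, {\it Hilbert functions of filtered modules}, Lecture Notes of the
Unione Matematica Italiana {\bf 9}, Springer, 2010.

\bibitem{V} W.V. Vasconcelos, Hilbert functions, analytic spread, and Koszul homology, Contemp. Math.
{\bf 159} (1994), 401--422.

\end{thebibliography}

\end{document}
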